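\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbf{G}_{m}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\BG}{\mathsf{B}\mathbf{G}_{m}}
\newcommand{\BGL}{\mathsf{B}\mathbf{GL}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Ho}{\mathrm{H}_{\bullet}}
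\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sh}{\operatorname{sh}}

\title{{\bf A strict ring model for $K$-theory\\ from chain complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Bounded complexes of vector bundles, embedded in the tensor powers of one graded module, are shown to form a commutative monoid in motivic symmetric spectra.
Over every noetherian base scheme of finite Krull dimension, this monoid represents homotopy algebraic $K$-theory with its standard product.
This gives a short proof of a theorem of R\"ondigs, Spitzweck and {\O}stv{\ae}r.
The multiplication is the tensor product, the Bott map is a two-term complex on the projective line, and the homotopy type is found by means of two explicit $\A^1$-homotopies.
\end{abstract}
\tableofcontents
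\newpage

\section{Introduction}

In motivic stable homotopy theory, homotopy algebraic $K$-theory is represented by Voevodsky's spectrum $\KGL$ \cite{Voe}, \cite{Cis}.
The tensor product of vector bundles makes $\KGL$ a commutative ring up to homotopy \cite{PPR}.
To work with modules over it, one wants the ring axioms to hold exactly.
R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite{RSO} proved that this can be arranged:
\emph{over every noetherian scheme $S$ of finite Krull dimension, there is a commutative monoid in motivic symmetric spectra which is isomorphic to $\KGL$ as a monoid in the motivic stable homotopy category.}
The purpose of this paper is to give a simpler proof, with a different model.
The proof consists of Lemma~\ref{lem:ring}, Theorem~\ref{thm:type} and Theorem~\ref{thm:mult}.
\vspace{0.1in}

Let $H$ be a graded abelian group which is free of infinite rank in each degree.
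The $n$th space of our model $\EE$ is the nerve of the category of complexes whose underlying graded bundle is a subbundle of $H^{\otimes n}\otimes\OO$.
The morphisms are the quasi-isomorphisms, and the acyclic complexes are collapsed to the base point.
The embeddings make the tensor product strictly associative, and they turn its symmetry into the action of a permutation.
The Bott map is the complex
\[
\OO(-1)\longrightarrow\OO
\]
on $\PP^1$.
So $\EE$ is a commutative ring spectrum by inspection.
It has the right homotopy type because, up to $\A^1$-homotopy, every extension of complexes splits and the shift of a complex is its additive inverse.
Each space $\EE_n$ with $n\geq1$ is therefore already a $K$-theory space.
Nothing has to be group completed or inverted.
\vspace{0.1in}

The model in \cite{RSO} is a point-set localization of $\Sigma^\infty{\BG}_+$ at the Bott element.
Its construction uses a monoidal fibrant replacement functor.
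Its identification uses a theory of semistable spectra, the motivic Snaith theorem $\Sigma^\infty{\BG}_+[\beta^{-1}]\cong\KGL$ of \cite{GS}, \cite{SO}, and motivic Landweber exactness.
Other proofs first produce an $E_\infty$ structure, by localization \cite{GS}, \cite{Hoy} or by obstruction theory \cite{NSO}, after which a rectification theorem \cite{Hor}, \cite{PS} gives a strict model.
We use none of these tools.
From $K$-theory we need only Waldhausen's construction and its product, the Gillet--Waldhausen theorem, and the facts that go into the definition of the ring $\KGL$.
They are stated where they are used.
\vspace{0.1in}

The ingredients of the construction have been used before.
Representing $K$-theory classes and their products by complexes goes back to Atiyah, Bott and Shapiro \cite{ABS}.
Tensor powers of one graded module give strict commutativity in Joachim's model for real topological $K$-theory \cite{Joa}.
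The idea that $\A^1$-homotopies make group completion unnecessary for perfect complexes comes from the work of To\"en and Blanc on semi-topological $K$-theory, see \cite[\S4.3]{Bla}.
Proposition~\ref{prop:key} is a motivic version of that argument, and we prove it in full.
Naumann, Spitzweck and {\O}stv{\ae}r \cite[\S6]{NSO} use a Bott map to turn a commutative monoid in symmetric sequences into a ring spectrum, as we do, but they start from an $E_\infty$ structure on the $K$-theory presheaf.
Kim \cite{Kim} constructed an associative model over regular base schemes.
The contribution of this paper is the model $\EE$, which combines these ideas so that no coherence problem arises.

\section{A strict model}
\label{sec:model}

In this section we write down the model and check the ring axioms.
All schemes are noetherian of finite Krull dimension.
A motivic space over $S$ is a pointed simplicial presheaf on smooth $S$-schemes.
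We use the closed motivic model structure of \cite[Appendix A]{PPR}, and write $\Ho(S)$ and $\SH(S)$ for the pointed and stable homotopy categories.
Spectra are formed by smashing on the right with $\PP^1$, pointed at $\infty=[1:0]$.
The other customary spheres are treated in Corollary~\ref{cor:spheres}.
\vspace{0.1in}

Fix a graded abelian group $H=\bigoplus_{k\in\Z}H_k$, with a countably infinite basis in each degree.
We take $H^{\otimes n}$ to be free on the words of length $n$ in this basis, so that concatenation identifies $H^{\otimes m}\otimes H^{\otimes n}$ with $H^{\otimes(m+n)}$.
The group $\Sigma_n$ acts on $H^{\otimes n}$ by permuting the factors, with Koszul signs.
For a scheme $X$ put $H^n_X=H^{\otimes n}\otimes\OO_X$.
A \emph{subbundle} of $H^n_X$ is a graded subsheaf which is locally free of finite rank and locally a direct summand.

\begin{definition}
Let $\cC_n(X)$ be the category whose objects are the subbundles $C\subset H^n_X$ equipped with a differential of degree $-1$, and whose morphisms are all quasi-isomorphisms of complexes.
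Let $\cA_n(X)$ be the full subcategory of acyclic complexes.
With $N$ denoting the nerve, put
\[
\EE_n(X)=N\cC_n(X)/N\cA_n(X).
\]
\end{definition}

The complexes are bounded, since $X$ is quasi-compact.
Locally on $X$, an acyclic one is contractible and a quasi-isomorphism is a chain homotopy equivalence.
Both notions are therefore preserved by pullbacks and by tensor products.

For $g\colon Y\to X$ we identify $g^*C$ with its image in $H^n_Y$.
This makes $\cC_n$ and $\EE_n$ strictly functorial in $X$.
By restriction, $\EE_n$ is a motivic space over every base $S$.
We add a superscript, as in $\EE_n^S$, when the base matters.
The zero complex is a terminal object of $\cA_n(X)$, so the quotient map $N\cC_n\to\EE_n$ is a sectionwise weak equivalence.
\vspace{0.1in}

A permutation $\sigma\in\Sigma_n$ acts on $\cC_n(X)$ by transport of structure:
\[
\sigma\cdot(C,d)=(\sigma C,\sigma d\sigma^{-1}),
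\qquad
\sigma\cdot\phi=\sigma\phi\sigma^{-1}.
\]
For $C\in\cC_m(X)$ and $D\in\cC_n(X)$, we identify the complex $C\otimes D$ with its image in $H^{m+n}_X$.
This defines functors
\begin{equation}
\label{eq:tensor}
\otimes\colon\cC_m(X)\times\cC_n(X)\longrightarrow\cC_{m+n}(X),
\end{equation}
natural in $X$.
Since $C\otimes D$ is acyclic as soon as one factor is, they induce maps
\[
\mu_{m,n}\colon\EE_m\wedge\EE_n\longrightarrow\EE_{m+n}.
\]

It remains to give the Bott map.
Let $[x:y]$ be the homogeneous coordinates on $\PP^1$, and consider the complex
\[
B=\bigl(\OO(-1)\xrightarrow{\ x\ }\OO\bigr)
\]
in degrees $0$ and $-1$.
Two basis elements of $H_0$ and one of $H_{-1}$ give embeddings $\OO(-1)\subset\OO^2\subset H_0\otimes\OO$ and $\OO\subset H_{-1}\otimes\OO$.
So $B$ is an object of $\cC_1(\PP^1)$.
It is acyclic away from $0=[0:1]$, and hence defines a pointed map
\begin{equation}
\label{eq:bott}
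b\colon\PP^1\longrightarrow\PP^1/(\PP^1-0)\longrightarrow\EE_1.
\end{equation}

\begin{lemma}
\label{lem:ring}
The spaces $\EE_n$, with multiplication $\mu_{m,n}$ and structure maps $\mu_{n,1}\circ(\mathrm{id}\wedge b)$, form a commutative monoid $\EE$ in motivic symmetric spectra.
\end{lemma}
\begin{proof}
Once complexes are identified with their images in $H^n_X$, the associativity and unit isomorphisms of the tensor product are identities.
So the functors (\ref{eq:tensor}) are strictly associative, with unit $\OO_X=H^0_X$.
They are $\Sigma_m\times\Sigma_n$-equivariant because $\sigma\times\tau$ acts on $H^m_X\otimes H^n_X$ as $\sigma\otimes\tau$.

The permutation $\chi\in\Sigma_{m+n}$ which interchanges the two blocks acts by $v\otimes w\mapsto(-1)^{|v||w|}w\otimes v$.
Its restriction to $C\otimes D$ is the symmetry isomorphism onto $D\otimes C$, which is a chain map and is natural in $C$ and $D$.
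Hence there are equalities
\[
\chi\cdot(C\otimes D)=D\otimes C,
\qquad
\chi\cdot(\phi\otimes\psi)=\psi\otimes\phi.
\]
Thus $(\EE_n)$ is a commutative monoid in symmetric sequences.

The sphere spectrum is the free commutative monoid on the symmetric sequence with $\PP^1$ in level one.
So $b$ extends to a monoid map from the sphere spectrum to $(\EE_n)$.
A commutative monoid in symmetric sequences with such a map is the same as a commutative monoid in symmetric spectra.
\end{proof}

\begin{remark}
The automorphisms of the unit $\OO_X\in\cC_0(X)$ give a monoid map ${\BG}_+\to\EE_0$.
Like the model of \cite{RSO}, our model therefore receives a strict ring map from $\Sigma^\infty{\BG}_+$.
\end{remark}

\section{The homotopy type}
\label{sec:type}

We first compare complexes with the $K$-theory space, and then pass to spectra.
\vspace{0.1in}

Let $\Ch(X)$ be the Waldhausen category of bounded complexes of vector bundles on $X$.
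Its cofibrations are the degreewise locally split injections, and its weak equivalences are the quasi-isomorphisms.
As in \cite{PPR}, we make it strictly functorial in $X$ by using big vector bundles, and we take it to have a single zero object.
In terms of the $S_\bullet$-construction \cite{Wal}, put
\[
W_p(X)=NwS_p\Ch(X),
\qquad
K(X)=\Omega|W_\bullet(X)|.
\]
By the Gillet--Waldhausen theorem \cite[1.11.7]{TT}, $K(X)$ is the $K$-theory space of vector bundles on $X$.
The space $W_0$ is a point and $W_1=Nw\Ch$, so the inclusion of the $1$-skeleton has an adjoint
\[
\kappa\colon W_1\longrightarrow K.
\]
It sends a complex to its Euler characteristic in $K_0$.
The product $\mu_K\colon K\wedge K\to K$ in $\Ho(S)$ is induced by Waldhausen's pairing \cite[p.~342]{Wal}
\[
|wS_\bullet\Ch|\wedge|wS_\bullet\Ch|\longrightarrow|wwS_\bullet S_\bullet\Ch|.
\]
In bidegree $(1,1)$ this pairing is the tensor product of complexes.
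Hence $\kappa$ carries the tensor product on $W_1$ to $\mu_K$.
\vspace{0.1in}

For a simplicial presheaf $F$, let $\Sing F(X)$ be the diagonal of $q\mapsto F(X\times\Delta^q)$, where $\Delta^q$ is the algebraic $q$-simplex.
The functor $\Sing$ commutes with products and colimits, and it turns $\A^1$-homotopies into simplicial homotopies.
The map $F\to\Sing F$ is a motivic weak equivalence \cite[\S2.3]{MV}.
We also use two classical facts about simplicial spaces.
\begin{enumerate}[(S1)]
\item
Suppose that $M_0$ is a point, that the Segal maps $M_p\to M_1^{\times p}$ are weak equivalences, and that the resulting monoid $\pi_0M_1$ is a group.
Then $M_1\to\Omega|M_\bullet|$ is a weak equivalence \cite[Proposition 1.5]{Seg}.
\item
If all $Y_q$ are pointed and connected, then $|\Omega Y_\bullet|\to\Omega|Y_\bullet|$ is a weak equivalence \cite[Theorem B.4]{BF}.
\end{enumerate}

\begin{proposition}
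\label{prop:key}
Over every base scheme, $\kappa\colon W_1\to K$ is a motivic weak equivalence.
\end{proposition}
\begin{proof}
It suffices to show that $\Sing\kappa$ is a weak equivalence on every affine scheme $X$, since it is then a stalkwise equivalence.
Put $M_p=\Sing W_p(X)$.
We check that (S1) applies to $M_\bullet$.

For a scheme $Y$, let $\cT_p(Y)$ be the following category.
An object is a $p$-tuple $(C^1,\dots,C^p)$ of graded vector bundles, with a differential on $C^1\oplus\dots\oplus C^p$ whose matrix is upper triangular.
A morphism is an upper triangular chain map whose diagonal entries are quasi-isomorphisms.
Filtering by the partial sums gives a natural functor $\cT_p(Y)\to wS_p\Ch(Y)$.
For affine $Y$ it is an equivalence of categories: short exact sequences of vector bundles split, and by the five lemma a filtered map is a weak equivalence exactly when it is one on the successive quotients.
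All $X\times\Delta^q$ are affine, so $\Sing N\cT_p(X)\to M_p$ is a weak equivalence.

On $N\cT_p$, the Segal map to $W_1^{\times p}$ takes the diagonal part of a matrix.
The diagonal matrices provide a section.
Let $t$ be the coordinate on $\A^1$, and apply the rule
\[
(a_{ij})_{i\leq j}\longmapsto(t^{j-i}a_{ij})_{i\leq j}
\]
to differentials and to morphisms.
This rule respects matrix products and does not change diagonal entries.
It therefore defines a natural functor $\cT_p(Y)\to\cT_p(Y\times\A^1)$.
At $t=1$ this is the identity, and at $t=0$ it takes the diagonal part.
So $N\cT_p\to W_1^{\times p}$ is an $\A^1$-homotopy equivalence, and $M_p\to M_1^{\times p}$ is a weak equivalence.

Every element of $\pi_0M_1$ is the class of a complex $C$ on $X$, and addition is given by direct sum.
The mapping cone of
\[
t\colon C[t]\longrightarrow C[t]
\]
is a complex on $X\times\A^1$.
At $t=0$ it is the direct sum of $C$ and its shift.
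At $t=1$ it is acyclic, hence quasi-isomorphic to zero.
So the shift of $C$ is an inverse of $C$, and $\pi_0M_1$ is a group.

Now consider the maps
\[
M_1\xrightarrow{\ \Sing\kappa\ }\Sing K(X)\longrightarrow\Omega|M_\bullet|.
\]
The composite is a weak equivalence by (S1).
The second map is a weak equivalence by (S2), applied to the connected spaces $|W_\bullet(X\times\Delta^q)|$.
Hence so is the first.
\end{proof}

A subbundle of $H^n_X$, together with its pullbacks, is a big vector bundle.
Forgetting the embedding thus gives a map of presheaves $N\cC_n\to W_1$.
Let $\kappa_n\colon\EE_n\to K$ be the morphism in $\Ho(S)$ defined by
\begin{equation}
\label{eq:zigzag}
\EE_n\xleftarrow{\ \sim\ }N\cC_n\longrightarrow W_1\xrightarrow{\ \kappa\ }K.
\end{equation}
Let $\beta\colon\PP^1\to K$ be the pointed class $[\OO(-1)]-[\OO]$.

\begin{corollary}
\label{cor:levels}
The following hold in $\Ho(S)$.
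\begin{enumerate}[(i)]
\item For $n\geq1$, the morphism $\kappa_n$ is an isomorphism.
\item $\kappa_{m+n}\circ\mu_{m,n}=\mu_K\circ(\kappa_m\wedge\kappa_n)$, and $\kappa_1\circ b=\beta$.
\item $\kappa_n\circ\sigma=\kappa_n$ for all $\sigma\in\Sigma_n$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $n\geq1$, the group $H^{\otimes n}$ has infinite rank in each degree.
So on an affine scheme every graded vector bundle is isomorphic to a subbundle of $H^n_X$, and $\cC_n(X)\to w\Ch(X)$ is an equivalence.
Now (i) follows from Proposition~\ref{prop:key}.
Part (ii) holds because each map in (\ref{eq:zigzag}) respects products in $\Ho(S)$, and the Euler characteristic of $B$ is $\beta$.
For (iii), the isomorphisms $\sigma\colon C\to\sigma\cdot C$ give a pointed homotopy from the identity of $N\cC_n$ to the action of $\sigma$.
\end{proof}

Next we recall the definition of $\KGL$ from \cite{Voe}, \cite{PPR}.
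Over $\Z$, each of its spaces is a fibrant model of $K$, and each structure map represents $\mu_K\circ(\mathrm{id}\wedge\beta)$.
For $f\colon S\to\Spec\Z$ one puts $\KGL^S=\mathbf{L}f^*\KGL^{\Z}$.
This spectrum represents homotopy $K$-theory \cite{Cis}.
Two standard facts accompany the definition.
\begin{enumerate}[(K1)]
\item
Over $\Z$, the adjoint $K\to\mathbf{R}\Omega_{\PP^1}K$ of multiplication by $\beta$ is an isomorphism.
This is the projective bundle theorem for $\PP^1$ \cite[Theorem 4.1]{TT}, see \cite{PPR}.
\item
The base change morphism $\mathbf{L}f^*K^{\Z}\to K^S$ is an isomorphism in $\Ho(S)$.
Indeed, the canonical morphism $\Z\times\BGL\to K$ is an isomorphism over every base \cite[\S4, Proposition 3.10]{MV}, \cite[Remarque 2.17]{Cis}, and $\mathbf{L}f^*$ preserves $\Z\times\BGL$.
\end{enumerate}

Let $U$ be the forgetful functor from symmetric to ordinary motivic spectra.
Its right derived functor $\mathbf{R}U$ identifies the two stable homotopy categories.
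A map of symmetric spectra is a stable equivalence if its image under $U$ is one \cite[Proposition 4.8]{Jar}.
This applies in particular to a map which is a weak equivalence in all positive levels.

\begin{theorem}
\label{thm:type}
For every noetherian scheme $S$ of finite Krull dimension, $\EE^S$ is isomorphic to $\KGL^S$ in $\SH(S)$.
\end{theorem}
\begin{proof}
First let $S=\Spec\Z$.
By Corollary~\ref{cor:levels}(ii), the $\kappa_n$ commute in $\Ho(\Z)$ with the structure maps of $\EE$ and $\KGL$.
Replace $U\EE$ by a levelwise equivalent cofibrant spectrum, so that its structure maps are cofibrations.
By the homotopy extension property, we can inductively choose representatives of the $\kappa_n$ which commute strictly with the structure maps.
The resulting map is a weak equivalence in positive levels by Corollary~\ref{cor:levels}(i).
Hence $U\EE\cong\KGL$.

To see that $U\EE$ computes $\mathbf{R}U\EE$, let $\EE\to\FF$ be a levelwise fibrant replacement in symmetric spectra.
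By (K1) and Corollary~\ref{cor:levels}, the maps $\FF_n\to\Omega_{\PP^1}\FF_{n+1}$ are weak equivalences for $n\geq1$.
Let $\sh$ be the shift, so that $(\sh\FF)_n=\FF_{1+n}$.
Then $\Omega_{\PP^1}\sh\FF$ is an $\Omega$-spectrum, and the canonical map
\[
\FF\longrightarrow\Omega_{\PP^1}\sh\FF
\]
is a weak equivalence in positive levels.
Thus $\EE\to\Omega_{\PP^1}\sh\FF$ is a stably fibrant replacement which remains a stable equivalence after applying $U$.
This proves the theorem over $\Z$.

For general $f\colon S\to\Spec\Z$, pullback of complexes gives a map of commutative monoids $f^*\EE^{\Z}\to\EE^S$.
Choose a trivial fibration $\QQ\to\EE^{\Z}$ from a cofibrant symmetric spectrum, and consider the composite
\begin{equation}
\label{eq:basechange}
f^*\QQ\longrightarrow f^*\EE^{\Z}\longrightarrow\EE^S.
\end{equation}
Each $\QQ_n$ is cofibrant, so in level $n$ this is the base change morphism $\mathbf{L}f^*\EE_n^{\Z}\to\EE_n^S$.
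The maps in (\ref{eq:zigzag}) are natural on all schemes, and for $n\geq1$ they are motivic weak equivalences over every base.
They therefore identify this morphism with the isomorphism in (K2).
So (\ref{eq:basechange}) is a stable equivalence, and
\[
\EE^S\cong\mathbf{L}f^*\EE^{\Z}\cong\mathbf{L}f^*\KGL^{\Z}=\KGL^S.\qedhere
\]
\end{proof}

The spectra in \cite{RSO} are formed with the sphere $S^{2,1}=S^1\wedge\G$, and those in \cite{Jar} with $\A^1/\G$.
One application of $\Sing$ adapts the model to both.

\begin{corollary}
\label{cor:spheres}
For each of the spheres $S^{2,1}$ and $\A^1/\G$, the spaces $\Sing\EE_n$ form a commutative monoid in symmetric spectra.
As a monoid in $\SH(S)$ it is isomorphic to $\EE$.
\end{corollary}
\begin{proof}
The functor $\Sing$ commutes with smash products.
So $(\Sing\EE_n)$ is a commutative monoid in symmetric sequences, levelwise equivalent to $(\EE_n)$.
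By (\ref{eq:bott}) and the last paragraph of the proof of Lemma~\ref{lem:ring}, it is a commutative ring spectrum with respect to the sphere $T=\Sing(\PP^1/(\PP^1-0))$.

The evident maps from $\PP^1$ and $\A^1/\G$ to $T$ are weak equivalences.
The paths $t\mapsto1-t+tu$, for $u$ a unit, define a map from the reduced simplicial cone on $\G$ to $\Sing\A^1$ which extends $\G\to\Sing\G$.
Its source and target are contractible, so on quotients it induces a weak equivalence $S^{2,1}\to\Sing(\A^1/\G)$.
Hence all three spheres map to $T$ by weak equivalences.

Restriction along a weak equivalence of spheres preserves commutative monoids.
It induces an equivalence of levelwise homotopy categories which matches the $\Omega$-spectra, and so it preserves all stable equivalences.
The induced functor is the usual monoidal identification of the stable homotopy categories \cite[\S9]{Hov}.
Restricting $\Sing\EE$ to the three spheres proves the claim.
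\end{proof}

The first arXiv version of \cite{RSO} also outlines a transfer to motivic functors.

\begin{corollary}
There is a strictly associative and unital monoid in motivic functors which is isomorphic to $\EE$ as a monoid in $\SH(S)$.
\end{corollary}
\begin{proof}
By \cite{DRO} there is a strong symmetric monoidal left Quillen equivalence from symmetric spectra, formed with a cofibrant replacement of the sphere, to motivic functors.
Restrict $\Sing\EE$ to that sphere.
The small object argument in monoids gives a monoid map $\QQ\to\Sing\EE$ which is a trivial fibration, where $\QQ$ is built from the unit by attaching free monoid cells.
Such a monoid is cofibrant as a symmetric spectrum \cite[\S6]{SS}.
Its image in motivic functors is the required monoid.
\end{proof}

The cofibrant replacement retains commutativity only up to homotopy.
We do not claim strict commutativity in motivic functors, and we do not pursue the topological variants mentioned in \cite{RSO}.

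\section{Multiplicative structure}
\label{sec:mult}

The standard product on $\KGL$ is defined by the following statement \cite[Theorem 2.2.1]{PPR}.
There is exactly one morphism $\KGL\wedge\KGL\to\KGL$ in $\SH(\Z)$ such that, for all smooth $X$, the induced pairings
\[
\KGL^{2i,i}(X)\times\KGL^{2j,j}(X)\longrightarrow\KGL^{2(i+j),i+j}(X)
\]
are the tensor product on $K_0(X)$.
Over any other base, the product is obtained by applying $\mathbf{L}f^*$.

\begin{theorem}
\label{thm:mult}
The isomorphism $\EE^S\cong\KGL^S$ of Theorem~\ref{thm:type} is an isomorphism of monoids in $\SH(S)$.
\end{theorem}
\begin{proof}
A multiplication has at most one unit, so it suffices to compare the multiplications.

First let $S=\Spec\Z$, and let $x,y\in K_0(X)$.
Choose $r,s\geq0$ with $i+r\geq1$ and $j+s\geq1$.
The classes in $\EE^{2i,i}(X)$ and $\EE^{2j,j}(X)$ corresponding to $x$ and $y$ are represented by the morphisms
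\[
\xi\colon X_+\wedge(\PP^1)^{\wedge r}\to\EE_{i+r},
\qquad
\eta\colon X_+\wedge(\PP^1)^{\wedge s}\to\EE_{j+s}
\]
in $\Ho(\Z)$ for which $\kappa_{i+r}\xi$ and $\kappa_{j+s}\eta$ are the external products $x\beta^r$ and $y\beta^s$.
Their product is represented by $\mu_{i+r,j+s}\circ(\xi\wedge\eta)$, restricted along the diagonal of $X$, up to permutations of the suspension coordinates.
By Corollary~\ref{cor:levels}(ii), the morphism $\kappa_{i+j+r+s}$ takes this composite to $xy\beta^{r+s}$.
The permutations have no effect: in the target by Corollary~\ref{cor:levels}(iii), and in the source because they fix $\beta^{r+s}$.
So the product corresponds to $xy$, and the multiplication of $\EE^{\Z}$ is the standard one.

For general $S$, lift the multiplication of $\EE^{\Z}$ along the trivial fibration $\QQ\to\EE^{\Z}$ to a map $\QQ\wedge\QQ\to\QQ$.
Applying the strong monoidal functor $f^*$ gives a representative of the standard product on $\KGL^S$.
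Both maps in (\ref{eq:basechange}) commute strictly with the multiplications, and the theorem follows.
\end{proof}

\begin{remark}
We have followed the sign convention of \cite{PPR} for the Bott element, whereas \cite{Voe} and \cite{RSO} use $-\beta$.
Multiplication by $(-1)^n$ in level $n$ identifies the two versions of $\KGL$.
It preserves the pairings above, and hence the standard product.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABS}
M.~F. Atiyah, R.~Bott, A.~Shapiro,
Clifford modules,
\emph{Topology} 3 (1964), suppl.~1, 3--38.

\bibitem{Bla}
A.~Blanc,
Topological $K$-theory of complex noncommutative spaces,
\emph{Compos. Math.} 152 (2016), 489--555; arXiv:1211.7360.

\bibitem{BF}
A.~K. Bousfield, E.~M. Friedlander,
Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets,
Lecture Notes in Math. 658, Springer, 1978, 80--130.

\bibitem{Cis}
D.-C. Cisinski,
Descente par \'eclatements en $K$-th\'eorie invariante par homotopie,
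\emph{Ann. of Math.} 177 (2013), 425--448; arXiv:1003.1487.

\bibitem{DRO}
B.~I. Dundas, O.~R\"ondigs, P.~A. {\O}stv{\ae}r,
Motivic functors,
\emph{Doc. Math.} 8 (2003), 489--525.

\bibitem{GS}
D.~Gepner, V.~Snaith,
On the motivic spectra representing algebraic cobordism and algebraic $K$-theory,
\emph{Doc. Math.} 14 (2009), 359--396.

\bibitem{Hor}
J.~Hornbostel,
Preorientations of the derived motivic multiplicative group,
\emph{Algebr. Geom. Topol.} 13 (2013), 2667--2712.

\bibitem{Hov}
M.~Hovey,
Spectra and symmetric spectra in general model categories,
\emph{J. Pure Appl. Algebra} 165 (2001), 63--127.

\bibitem{Hoy}
M.~Hoyois,
Cdh descent in equivariant homotopy $K$-theory,
\emph{Doc. Math.} 25 (2020), 457--482.

\bibitem{Jar}
J.~F. Jardine,
Motivic symmetric spectra,
\emph{Doc. Math.} 5 (2000), 445--552.

\bibitem{Joa}
M.~Joachim,
A symmetric ring spectrum representing $KO$-theory,
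\emph{Topology} 40 (2001), 299--308.

\bibitem{Kim}
Y.~Kim,
\emph{Motivic symmetric ring spectrum representing algebraic $K$-theory},
Ph.D. thesis, University of Illinois at Urbana-Champaign, 2010.

\bibitem{MV}
F.~Morel, V.~Voevodsky,
$\A^1$-homotopy theory of schemes,
\emph{Publ. Math. IH\'ES} 90 (1999), 45--143.

\bibitem{NSO}
N.~Naumann, M.~Spitzweck, P.~A. {\O}stv{\ae}r,
Existence and uniqueness of $E_\infty$ structures on motivic $K$-theory spectra,
\emph{J. Homotopy Relat. Struct.} 10 (2015), 333--346; arXiv:1010.3944.

\bibitem{PPR}
I.~Panin, K.~Pimenov, O.~R\"ondigs,
On Voevodsky's algebraic $K$-theory spectrum,
\emph{Algebraic topology}, Abel Symp. 4, Springer, 2009, 279--330; arXiv:0709.3905.

\bibitem{PS}
D.~Pavlov, J.~Scholbach,
Symmetric operads in abstract symmetric spectra,
\emph{J. Inst. Math. Jussieu} 18 (2019), 707--758.

\bibitem{RSO}
O.~R\"ondigs, M.~Spitzweck, P.~A. {\O}stv{\ae}r,
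Motivic strict ring models for $K$-theory,
\emph{Proc. Amer. Math. Soc.} 138 (2010), 3509--3520; arXiv:0907.4121.

\bibitem{SS}
S.~Schwede, B.~Shipley,
Algebras and modules in monoidal model categories,
\emph{Proc. London Math. Soc.} 80 (2000), 491--511.

\bibitem{Seg}
G.~Segal,
Categories and cohomology theories,
\emph{Topology} 13 (1974), 293--312.

\bibitem{SO}
M.~Spitzweck, P.~A. {\O}stv{\ae}r,
The Bott inverted infinite projective space is homotopy algebraic $K$-theory,
\emph{Bull. Lond. Math. Soc.} 41 (2009), 281--292.

\bibitem{TT}
R.~W. Thomason, T.~Trobaugh,
Higher algebraic $K$-theory of schemes and of derived categories,
\emph{The Grothendieck Festschrift III}, Birkh\"auser, 1990, 247--435.

\bibitem{Voe}
V.~Voevodsky,
$\A^1$-homotopy theory,
\emph{Doc. Math.}, Extra Vol. ICM 1998, I, 579--604.

\bibitem{Wal}
F.~Waldhausen,
Algebraic $K$-theory of spaces,
Lecture Notes in Math. 1126, Springer, 1985, 318--419.

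\end{thebibliography}
\end{document}
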